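\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmnonnum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\leb{\operatorname{Leb}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\Ga{\Gamma}
\newcommand\De{\Delta}

\begin{document}

\title[An elementary proof of Khinchin's theorem for i.e.t.s]{An elementary proof of Khinchin's theorem for interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marchese's Khinchin dichotomy for interval exchange transformations (i.e.t.s), including the existence of reduced solutions for every pair of singularities. The proof uses circulations on finite graphs and Keane's minimality theorem, and no renormalization. In the divergent case it requires only that $\varphi(n)$ be non-increasing, instead of $n\varphi(n)$.
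\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How closely an orbit of the rotation by $\theta$ returns to its starting point after $n$ steps is measured by the distance from $n\theta$ to the integers. For typical $\theta$ this distance is governed by a classical dichotomy (see \cite{Khi}).

\begin{thmnonnum}[Khinchin]
Let $\varphi$ be a positive non-increasing sequence. For almost every $\theta$, the inequality $\operatorname{dist}(n\theta,\ZZ)<\varphi(n)$ has finitely many solutions $n$ if $\sum\varphi(n)$ converges, and infinitely many if it diverges.
\end{thmnonnum}

Marchese \cite{Mar} extended this dichotomy to interval exchange transformations. The purpose of this article is to prove his theorem by elementary means.

\subsection*{Interval exchange transformations}

Fix an alphabet $\cA$ of $d\geq2$ letters and two bijections $\pi^t,\pi^b:\cA\to\{1,\dots,d\}$. Throughout, $\pi=(\pi^t,\pi^b)$ is \emph{admissible}: for $1\leq k<d$, the first $k$ letters for $\pi^t$ and the first $k$ letters for $\pi^b$ form different sets. Define linear forms on $\RR^\cA$ by
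$$
\|\la\|:=\sum_{\xi}\la_\xi,\qquad
u^t_\xi:=\sum_{\pi^t(\zeta)<\pi^t(\xi)}\la_\zeta,\qquad
u^b_\xi:=\sum_{\pi^b(\zeta)<\pi^b(\xi)}\la_\zeta .
$$
For $\la\in\RR^\cA_+$, the interval $I=[0,\|\la\|)$ is partitioned into the \emph{top intervals} $I^t_\xi=[u^t_\xi,u^t_\xi+\la_\xi)$, and also into the \emph{bottom intervals} $I^b_\xi=[u^b_\xi,u^b_\xi+\la_\xi)$. The i.e.t.\ $T=T_\la$ is the bijection of $I$ that translates each $I^t_\xi$ onto $I^b_\xi$. ``Almost every'' refers to Lebesgue measure $\leb$ on $\RR^\cA_+$.

We reserve $\al$ and $\be$ for letters with $\pi^t(\al)>1$ and $\pi^b(\be)>1$. The points $u^t_\al$ and $u^b_\be$ are the \emph{top} and \emph{bottom singularities}. A triple $(\be,\al,n)$, with $n\in\NN=\{0,1,\dots\}$, is a \emph{connection} if $T^nu^b_\be=u^t_\al$.

\subsubsection*{The Khinchin condition}

Given a positive sequence $\varphi$, we look for triples solving
\begin{equation}\label{eqK}
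|T^nu^b_\be-u^t_\al|<\varphi(n).
\end{equation}
Write $I(\be,\al,n)$ for the open interval between $T^nu^b_\be$ and $u^t_\al$. The next definition is taken from \cite{Mar}.

\begin{defi}\label{defreduced}
A triple $(\be,\al,n)$ which is not a connection is \emph{reduced} if none of the sets $T^{-k}I(\be,\al,n)$, $0\leq k\leq n$, contains a top or bottom singularity.
\end{defi}

\begin{thm}\label{thmmain}
Let $\pi$ be admissible and let $\varphi$ be positive and non-increasing.
\begin{enumerate}
\item If $\sum\varphi(n)<\infty$, then for almost every $\la$ only finitely many triples satisfy \eqref{eqK}.
\item If $\sum\varphi(n)=\infty$, then for almost every $\la$ and every pair $(\be,\al)$ there are infinitely many $n$ such that $(\be,\al,n)$ is reduced and satisfies \eqref{eqK}.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.3]{Mar}, where part (2) is proved under the stronger assumption that $n\varphi(n)$ is decreasing.

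\subsubsection*{The method}

We divide the parameter space into \emph{cells}, according to the order of the singularities and of the first $N$ points in the orbits of the $u^b_\be$. Each cell is the cone of positive circulations on a graph with at most $dN$ vertices. It is therefore generated by integer vectors of size at most $dN$, and part (1) follows quickly.

For part (2) we show that each cell contains an integer vector of size $O(N)$ whose i.e.t.\ permutes the integer points cyclically. There the orbit of any singularity passes next to every other one, so one explicit perturbation creates a connection for any prescribed pair $(\be,\al)$. Near this connection we find a box of parameters that solve \eqref{eqK} at a time comparable to $N$, and do not solve it at earlier times. Boxes at different scales are then disjoint, so no independence estimate is needed.

\subsection*{Related results}

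\subsubsection*{Earlier proofs}

The proof in \cite{Mar} is based on Rauzy--Veech induction. It uses the ergodic theory of Zorich's acceleration \cite{Zor} and the distortion estimates of Avila, Gou\"ezel and Yoccoz \cite{AGY}, and it reaches all pairs $(\be,\al)$ through a case-by-case induction on Rauzy classes. None of these is used here. We keep from \cite{Mar} the plan of estimating measures inside polyhedral cones and of finding a suitable configuration for each pair.

Chaika \cite{Cha} proved a divergence theorem for recurrence on every translation surface, for non-increasing approximation functions, using periodic cylinders. Marchese, Trevi\~no and Weil \cite{MTW} developed this into a Khinchin--Jarn\'ik dichotomy for directions of saddle connections and of cylinders. These results do not prescribe the pair of singularities; Chaika notes explicitly that his result does not recover this feature of \cite{Mar}. We know of no earlier proof of part (2) other than Marchese's.

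\subsubsection*{Sources of the ideas}

Our graphs are the Rauzy graphs of the natural coding of $T$. Weights on these graphs, and a bound for short gaps of the kind given in Proposition~\ref{propshort}, go back to Boshernitzan's elementary proof of typical unique ergodicity \cite{Bos}. We claim no novelty for that proposition. Cyclic integer i.e.t.s correspond to one-cylinder square-tiled surfaces. Such surfaces were used by Kontsevich and Zorich \cite{KZ}, and their equidistribution is due to Delecroix, Goujard, Zograf and Zorich (see \cite{DGZZ}). We need only the weaker Lemma~\ref{lemcyclic}, which we prove directly. The direction $\tau$ in \S\ref{ssclosing} is, up to sign, the standard suspension datum of Masur \cite{Mas}. Minsky and Weiss \cite{MW} showed that line segments in such directions lift to horocycles.

\subsection*{Contents of this article}

\emph{Section 2} recalls Keane's theorem and describes the cells. In \emph{Section 3} we recognize reduced triples inside a cell, bound the measure of parameters with a short gap, and construct the boxes. \emph{Section 4} proves the two parts of Theorem~\ref{thmmain}. \emph{Section 5} proves two statements used for part (2): Theorem~\ref{thmclosing}, which creates a prescribed connection, and Proposition~\ref{proplong}, which says that long gaps are rare. That section relies only on Section 2 and Proposition~\ref{propshort}.

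\section{Background: cells and circulations}\label{sback}

\subsection{Keane's theorem}

The only result on i.e.t.s that we quote is the following (\cite{Kea}; see also \cite[\S\S3--4]{Via}).

\begin{thmnonnum}[Keane]
Let $\pi$ be admissible. If the coordinates of $\la$ are rationally independent, then $T_\la$ has no connection. If $T_\la$ has no connection, then every forward orbit is dense in $I$.
\end{thmnonnum}

In particular, almost every $\la$ has no connection. For $R>0$ put
$$
\De(R):=\{\la\in\RR^\cA_+:\|\la\|<R\}.
$$

\subsection{Cells and their graphs}\label{sscells}

Let $N\geq1$, and suppose that $T_\la$ has no connection $(\be,\al,n)$ with $n<N$. By induction on $k$, for $0\leq k<N$ the point $T^ku^b_\be$ is interior to a top interval, and its image is interior to a bottom interval. Since $T$ is injective, the points $T^ku^b_\be$ with $0\leq k\leq N$ are distinct and non-zero. Consider the family of distinct labelled points
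$$
P_N(\la):=\{u^t_\al\}_\al\cup\{T^ku^b_\be\}_{\be,\ 0\leq k<N}.
$$
A \emph{cell of order $N$} is a non-empty set consisting of all such $\la$ for which these points appear in a given order from left to right. The cells of order $N$ are finite in number and disjoint, and their union has full measure. Each cell of higher order lies in one of them.

The points of $P_N$ cut $I$ into $(d-1)N+d$ half-open intervals, the \emph{gaps} of order $N$. Let $m_N(\la)$ and $M_N(\la)$ be the lengths of the shortest and of the longest gap. The points $T^ku^b_\be$ with $k<N$, taken alone, cut $I$ into $(d-1)N+1\leq dN$ half-open intervals, the \emph{blocks}. We record a fact about them.
\begin{itemize}
\item[$(*)$] If $J$ is an open subinterval of a block, then for $1\leq k\leq N$ the set $T^{-k}J$ is an open interval contained in a single top interval.
\end{itemize}
Indeed, by induction $T^{-(k-1)}J$ is an open interval. It contains no bottom singularity, so it lies in a single bottom interval.

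Each gap $e$ lies in one block, and $T$ is a translation on $e$. The intervals $Te$ form the partition of $I$ by the points $T^ku^b_\be$ with $0\leq k\leq N$, so each $Te$ also lies in one block. Define a directed graph $\Ga$ whose vertices are the blocks and whose edges are the gaps: the edge $e$ goes from the block containing $e$ to the block containing $Te$. At each vertex, order the outgoing edges by the position of $e$, and the incoming edges by the position of $Te$. This \emph{ordered graph} is the same for all $\la$ in a cell.

A \emph{circulation} is a system of real weights on the edges such that, at each vertex, the incoming and outgoing weights have the same sum.

\begin{lem}\label{lemcell}
Let $C$ be a cell of order $N$ with graph $\Ga$. On $C$, the length of each gap $e$ is given by a linear form $\ell_e$ with integer coefficients, and
$$
C=\{\la\in\RR^\cA:\ell_e(\la)>0\text{ for all }e\}.
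$$
The graph $\Ga$ is connected. The map $\la\mapsto(\ell_e(\la))_e$ is an isomorphism from $\RR^\cA$ onto the space of circulations, and it sends $\ZZ^\cA$ onto the set of integer circulations.
\end{lem}

\begin{proof}
The order of $P_N$ determines the top interval that contains each $T^ku^b_\be$ with $k<N$. So on $C$ each point of $P_N$ is a fixed integer linear form, and the $\ell_e$ are the differences of consecutive forms, with $0$ and $\|\la\|$ at the two ends. We have identically
\begin{equation}\label{eqinverse}
\la_\xi=\sum_{e\subset I^t_\xi}\ell_e(\la).
\end{equation}
If all $\ell_e(\la)$ are positive, then $\la\in\RR^\cA_+$ and the forms are in the prescribed order. By induction on $k$ they then give the true points $T^ku^b_\be$, so $\la\in C$. In particular $C$ is open.

A block is tiled by its outgoing gaps, and also by the images of its incoming gaps. Thus $(\ell_e(\la))_e$ is a circulation for $\la\in C$, and by linearity for all $\la$. By Keane's theorem some $\la\in C$ has a dense orbit, which traces a path through all vertices. So $\Ga$ is connected, and its space of circulations has dimension $\#\text{edges}-\#\text{vertices}+1=d$. By \eqref{eqinverse} our map is injective, hence bijective, and its inverse preserves integrality.
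\end{proof}

We use this lemma to identify vectors with circulations. Then $\overline C$ is the cone of non-negative circulations. A \emph{cycle} of $C$ is the vector with weight $1$ on a simple directed cycle of $\Ga$ and weight $0$ elsewhere. Every cycle $v$ satisfies
\begin{equation}\label{eqcycle}
v\in\overline C\cap\ZZ^\cA,\qquad\|v\|=\sum_e\ell_e(v)\leq dN.
\end{equation}
Every non-negative circulation is a non-negative combination of cycles. To see this, follow edges of positive weight until a vertex repeats, subtract the largest possible multiple of the cycle found, and iterate. Since $C\neq\emptyset$, every edge lies on a cycle.

Finally, a block containing no $u^t_\al$ and no $T^Nu^b_\be$ has exactly one outgoing and one incoming edge. Erase every such vertex and merge its two edges. We call the resulting ordered graph the \emph{skeleton} of $\Ga$. It has at most $2(d-1)$ vertices, and hence at most $3(d-1)$ edges. Merged edges carry equal weights, so the skeleton has the same circulations as $\Ga$. In particular there are fewer than $3d$ distinct forms $\ell_e$.

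\section{Reduced triples}

\subsection{Recognizing reduced triples in a cell}

\begin{lem}\label{lemreduced}
Let $C$ be a cell of order $N$, and let $\la\in C$ and $n<N$. The triple $(\be,\al,n)$ is reduced if and only if $T^nu^b_\be$ and $u^t_\al$ are consecutive points of $P_{n+1}(\la)$. Hence it is reduced either for all $\la\in C$ or for none. Moreover, on $C$ the distance $|T^nu^b_\be-u^t_\al|$ is a fixed sum of forms $\ell_e$.
\end{lem}

\begin{proof}
Let $J=I(\be,\al,n)$. If the triple is reduced, then by definition $J$ contains no point of $P_{n+1}$. Conversely, suppose that $J$ contains no such point. Then $J$ contains no top singularity, and $T^{-k}J$ contains no bottom singularity for $0\leq k\leq n$. By $(*)$, $T^{-k}J$ contains no top singularity for $1\leq k\leq n$. The remaining assertions hold because the order of $P_N\supset P_{n+1}$ is constant on $C$.
\end{proof}

The proof shows that the preimages of a reduced interval avoid all endpoints of top and bottom intervals. So our convention of taking $T$ right-continuous has no effect on Theorem~\ref{thmmain}.

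\subsection{Measure estimate for short gaps}

\begin{prop}\label{propshort}
For each $R>0$ there is $c=c(d,R)$ such that, for all $N\geq1$ and $\de>0$,
$$
\leb\{\la\in\De(R):m_N(\la)<\de\}\leq cN\de .
$$
\end{prop}

\begin{proof}
Fix a cell $C$ of order $N$, an edge $e$, and a cycle $v$ through $e$. Let $S$ be the set of $\la\in C\cap\De(R)$ with $\ell_e(\la)<\de$. Since $\ell_e(v)=1$, the translates $S+j\de v$, for integers $0\leq j\leq R/(dN\de)$, are disjoint. By \eqref{eqcycle} they lie in $C\cap\De(2R)$. Therefore
$$
\leb(S)\leq\frac{dN\de}{R}\,\leb\big(C\cap\De(2R)\big).
$$
Summing over the fewer than $3d$ distinct forms $\ell_e$, and then over the cells, gives the claim with $c=3d^2\leb(\De(2R))/R$.
\end{proof}

\subsection{Producing reduced triples}

Theorem~\ref{thmclosing} below provides an integer $K=K(d)\geq2$ with the following property. For every cell $C$ of order $N$ and every pair $(\be,\al)$, there are $\la^*\in C$ and $n\in[N,KN)$ such that, for $T=T_{\la^*}$,
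\begin{equation}\label{eqclosing}
T^nu^b_\be=u^t_\al,\qquad T^ku^b_\be\text{ is interior to a top interval for }0\leq k<n.
\end{equation}
We now thicken this single parameter to a box.

\begin{prop}\label{propbox}
Let $C$ be a cell of order $N$, let $(\be,\al)$ be a pair, and let $0<\de\leq1/N$. There are an integer $n\in[N,KN)$ and an open set $X\subset C\cap\De(2d^2K)$, with $\leb(X)\geq\de N^{1-d}$, such that for all $\la\in X$:
\begin{enumerate}
\item $(\be,\al,n)$ is reduced and $|T^nu^b_\be-u^t_\al|<\de$;
\item $\ell_e(\la)\geq1/N$ for every edge $e$ of the graph of $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\la^*$ and $n$ as in \eqref{eqclosing}. On a small open ball $U\subset C$ around $\la^*$, each point $T^ku^b_\be$ with $k<n$ stays in the interior of the same top interval. So on $U$ the difference $T^nu^b_\be-u^t_\al$ is a linear form $f$. It is not the zero form, since almost every $\la$ has no connection. The hyperplane $H=\ker f$ contains $\la^*$.

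At $\la^*$, the point $T^ku^b_\be$ is not a top singularity for $0\leq k<n$, and it is not a bottom singularity for $0<k\leq n$. For $\la\in U\setminus H$, let $J_k$ be the open interval between $T^ku^b_\be$ and $T^ku^b_\be-f(\la)$. The only singularities that approach $J_k$ as $\la\to\la^*$ are $u^b_\be$ for $k=0$ and $u^t_\al$ for $k=n$, and these are endpoints of $J_k$. So, after shrinking $U$, none of $J_0,\dots,J_n$ contains a singularity. Then $TJ_k=J_{k+1}$ for $k<n$, and $J_n=I(\be,\al,n)$. Thus $(\be,\al,n)$ is reduced on $U\setminus H$.

The closures of the finitely many cells of order $n+1$ cover $U$. Finitely many proper subspaces of $H$ cannot cover $U\cap H$. Hence there is a cell $C'$ of order $n+1$ such that $\overline{C'}\cap U\cap H$ spans $H$. This cell meets $U$, so $C'\subset C$. By Lemma~\ref{lemreduced}, the triple is reduced on all of $C'$, and $I(\be,\al,n)$ is the interior of a gap $e'$ of $C'$. Comparing on the open set $C'\cap U$ gives $\ell_{e'}=\pm f$.

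It follows that the cone $\overline{C'}\cap H$ is generated by the cycles of $C'$ that avoid $e'$. Choose among them a basis $v_1,\dots,v_{d-1}$ of $H$, and let $v_d$ be a cycle of $C'$ through $e'$. Put
$$
X:=\Big\{\sum_{i=1}^dt_iv_i:\ \frac1N<t_i<\frac2N\text{ for }i<d,\quad0<t_d<\de\Big\}.
$$
The $v_i$ are independent integer vectors, so $\leb(X)\geq\de N^{1-d}$. By \eqref{eqcycle} we have $\|v_i\|\leq d(n+1)\leq dKN$, so $\|\la\|<2d^2K$ on $X$. Since $X$ is open and contained in $\overline{C'}$, it is contained in $C'$. On $X$ we have $\ell_{e'}=t_d<\de$, which proves (1).

For an edge $e$ of the graph of $C$, the numbers $\ell_e(v_i)$ are non-negative integers. They cannot all vanish for $i<d$, because $\la^*\in H$ and $\ell_e(\la^*)>0$. This proves (2).
\end{proof}

\section{Proof of the dichotomy}

We use the condensation test: for $\varphi$ non-increasing and any integer $b\geq2$, the series $\sum_n\varphi(n)$ and $\sum_jb^j\varphi(b^j)$ converge or diverge together.

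\subsection{The convergent case}

Suppose that $\la$ has no connection and that a triple with $2^j\leq n<2^{j+1}$ satisfies \eqref{eqK}. Then $m_{2^{j+1}}(\la)<\varphi(2^j)$. By Proposition~\ref{propshort}, this inequality defines a subset of $\De(R)$ of measure at most $c\,2^{j+1}\varphi(2^j)$. These bounds are summable in $j$. By the Borel--Cantelli lemma, almost every $\la\in\De(R)$ admits only finitely many solutions of \eqref{eqK}. As $R$ is arbitrary, part (1) of Theorem~\ref{thmmain} follows. \qed

\subsection{The divergent case}

Fix a pair $(\be,\al)$ and write $\rho_n(\la):=|T^nu^b_\be-u^t_\al|$. Suppose that the conclusion of part (2) fails for this pair on a set of positive measure. Then there are $R$, $n_0\geq1$ and a set $E\subset\De(R)$ of positive measure such that
\begin{equation}\label{eqE}
\rho_n(\la)\geq\varphi(n)\quad\text{whenever }\la\in E,\ n\geq n_0\text{ and }(\be,\al,n)\text{ is reduced for }T_\la .
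\end{equation}
We may assume that the elements of $E$ have no connection. We will show that $\sum\varphi(n)<\infty$.

\subsubsection{Many cells meet $E$}

By Proposition~\ref{proplong}, the measure of the set of $\la\in\De(R)$ with $M_N(\la)>L/N$ tends to $0$ as $L\to\infty$, uniformly in $N$. So we can fix $L\geq1$ such that, for every $N$, the set
$$
E_N:=\{\la\in E:M_N(\la)\leq L/N\}
$$
has measure at least $\leb(E)/2$. In a cell of order $N$, some $d$ of the integer forms $\ell_e$ are linearly independent. So the part of the cell where all $\ell_e\leq L/N$ has measure at most $(L/N)^d$. Hence at least $aN^d$ cells of order $N$ meet $E_N$, where $a:=\leb(E)/(2L^d)>0$.

For $N\geq n_0$, apply Proposition~\ref{propbox} to each of these cells with
$$
\de=\de_N:=L^{-1}\min\{\varphi(KN),1/N\},
$$
and let $Y_N$ be the union of the resulting boxes. Then
\begin{equation}\label{eqY}
Y_N\subset\De(2d^2K),\qquad\leb(Y_N)\geq aN\de_N .
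\end{equation}

\subsubsection{Boxes at different scales are disjoint}

Let $\nu(\la)$ be the least $n\geq n_0$ such that $(\be,\al,n)$ is reduced for $T_\la$ and $\rho_n(\la)<\varphi(n)/L$. We claim that
\begin{equation}\label{eqnu}
N\leq\nu(\la)<KN\qquad\text{for all }\la\in Y_N .
\end{equation}
Let $\la$ belong to the box built in the cell $C$, and choose $\la^\circ\in C\cap E_N$. Proposition~\ref{propbox}(1) gives a reduced triple with $n\in[N,KN)$ and $\rho_n(\la)<\de_N\leq\varphi(n)/L$. Hence $\nu(\la)<KN$.

Now let $n_0\leq k<N$, and suppose that $(\be,\al,k)$ is reduced for $T_\la$. By Lemma~\ref{lemreduced} it is also reduced for $T_{\la^\circ}$, and $\rho_k$ is a fixed sum of forms $\ell_e$ on $C$. Proposition~\ref{propbox}(2) gives $\ell_e(\la)\geq1/N\geq\ell_e(\la^\circ)/L$ for every $e$. Together with \eqref{eqE}, this yields
$$
\rho_k(\la)\geq\rho_k(\la^\circ)/L\geq\varphi(k)/L .
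$$
Hence $\nu(\la)\geq N$, and \eqref{eqnu} holds.

By \eqref{eqnu}, the sets $Y_{K^j}$ with $K^j\geq n_0$ are pairwise disjoint. They lie in one bounded set, so \eqref{eqY} gives
$$
\sum_j\min\{K^j\varphi(K^{j+1}),1\}<\infty .
$$
Thus $\sum_jK^j\varphi(K^j)<\infty$, and so $\sum\varphi(n)<\infty$, contrary to the hypothesis. There are finitely many pairs $(\be,\al)$, so part (2) of Theorem~\ref{thmmain} follows. \qed

\begin{rem}
The theorem also holds for almost every $\la$ in the simplex $\|\la\|=1$. Indeed, apply it to all the sequences $j\varphi$ and $\varphi/j$ with $j\geq1$ an integer. By Fubini's theorem the conclusions hold almost everywhere on some slice $\|\la\|=r$, and it remains to rescale by $1/r$.
\end{rem}

\section{The two technical results}

\subsection{Creating a prescribed connection}\label{ssclosing}

\begin{thm}\label{thmclosing}
There is an integer $K=K(d)\geq2$ such that, for every cell $C$ of order $N$ and every pair $(\be,\al)$, condition \eqref{eqclosing} holds for some $\la^*\in C$ and some $n\in[N,KN)$.
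\end{thm}

We first find a periodic i.e.t.\ in $C$ that serves for all pairs at once.

\begin{lem}\label{lemcyclic}
There is an integer $K_0=K_0(d)$ such that every cell $C$ of order $N$ contains an integer vector $p$, with $\|p\|\leq K_0N$, for which $T_p$ permutes $\{0,1,\dots,\|p\|-1\}$ in a single cycle.
\end{lem}

\begin{proof}
Let $y$ be a positive integer circulation on an ordered graph. Replace each edge $e$ by $y_e$ parallel strands, ordered from left to right. At each vertex the incoming strands are then ordered, and so are the outgoing strands. Join the $i$-th incoming strand to the $i$-th outgoing strand, for every $i$. Call $y$ \emph{connected} if the strands form a single closed curve.

For $p\in C\cap\ZZ^\cA$, the strands on $e$ can be identified with the integer points $z\in e$, and then $z$ is followed by $T_pz$. So we need a connected circulation of size $O(N)$ on the graph $\Ga$ of $C$.

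We first show that $\Ga$ has some connected circulation. Take $\la\in C$ without connections. The orbit $z_k:=T^k_\la0$ is dense, and in particular never returns to $0$. So there is $Q$ such that $z_0,\dots,z_{Q-1}$ visit every gap, while $z_Q$ lies in the first block and to the left of $z_1,\dots,z_{Q-1}$. The gaps containing $z_0,\dots,z_{Q-1}$ form a closed path in $\Ga$. Hence $y_e:=\#\{k<Q:z_k\in e\}$ is a positive integer circulation.

Identify its strands with the points $z_0,\dots,z_{Q-1}$. At a vertex, the outgoing strands $z_k$ are ordered by the position of $z_k$, and the incoming strands $z_k$ by the position of $z_{k+1}$. The sets $\{z_0,\dots,z_{Q-1}\}$ and $\{z_1,\dots,z_Q\}$ differ only in their leftmost points, which lie in the same block. So $z_k$ is followed by $z_{k+1}$ for $k<Q-1$, and $z_{Q-1}$ is followed by $z_0$. Thus $y$ is connected.

Passing from $\Ga$ to its skeleton does not affect connectedness. For given $d$, only finitely many skeletons occur, up to isomorphism of ordered graphs. Choose a connected circulation on each of them, and let $K_1=K_1(d)$ be the largest weight used. Since $\Ga$ has at most $2dN$ edges, Lemma~\ref{lemcell} gives the required $p$ with $\|p\|\leq2dK_1N$.
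\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclosing}]
Define $\tau\in\ZZ^\cA$ by $\tau_\xi:=\pi^t(\xi)-\pi^b(\xi)$, so that $\|\tau\|=0$. A sum of $k$ distinct elements of $\{1,\dots,d\}$ exceeds $1+\dots+k$ by at most $k(d-k)\leq d^2/4$. By admissibility, the forms giving the singularities therefore satisfy
$$
-d^2/4\leq u^t_\al(\tau)\leq-1,\qquad1\leq u^b_\be(\tau)\leq d^2/4
$$
for all $\al$ and $\be$. Thus at $\tau$ the endpoints of the top intervals take non-positive values, and those of the bottom intervals take non-negative values. No letter is first for both $\pi^t$ and $\pi^b$, so
\begin{equation}\label{eqspeed}
1\leq u^b_\xi(\tau)-u^t_\xi(\tau)\leq d^2/2\qquad\text{for all }\xi\in\cA .
\end{equation}
On $C$, each point of $P_N$ is a singularity plus at most $N-1$ translations $u^b_\xi-u^t_\xi$. Hence $|\ell_e(\tau)|\leq d^2N/2$ for every gap $e$ of $C$.

Now fix $(\be,\al)$ and take $p$ from Lemma~\ref{lemcyclic}. Let $w_k$ be the letter of the top interval of $T_p$ containing $T_p^ku^b_\be$, and define the linear forms
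$$
f_k:=u^b_\be+\sum_{j<k}(u^b_{w_j}-u^t_{w_j}).
$$
Then $f_k(p)=T_p^ku^b_\be$. By \eqref{eqspeed}, the numbers $h_k:=f_k(\tau)$ increase with $k$, and $h_k\geq k+1$. Since $T_p$ is cyclic, there is $n$ with
$$
d^2N\leq n<d^2N+\|p\|,\qquad f_n(p)=u^t_\al(p)-1 .
$$
So $n\in[N,KN)$ with $K:=d^2+K_0$. Set
$$
s:=\frac1{h_n-u^t_\al(\tau)},\qquad\la^*:=p+s\tau .
$$
This choice of $s$ gives $f_n(\la^*)=u^t_\al(\la^*)$, and $0<s<1/h_n<1/(d^2N)$. As $\ell_e(p)\geq1$, we get $\ell_e(\la^*)>1/2$ for all $e$. Hence $\la^*\in C$.

It remains to check that, for $k<n$, the point $f_k(\la^*)$ is interior to the top interval of $T_{\la^*}$ with letter $w_k$. Its signed distance from the left endpoint is given by the form $f_k-u^t_{w_k}$. This form is non-negative at $p$ and positive at $\tau$, hence positive at $\la^*$. Its signed distance to the right endpoint is given by the form
$$
g:=(u^t_{w_k}+\la_{w_k})-f_k=(u^b_{w_k}+\la_{w_k})-f_{k+1}.
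$$
The first expression shows that the integer $g(p)$ is at least $1$. The second shows that $g(\tau)\geq-h_{k+1}\geq-h_n$. So $g(\la^*)\geq1-sh_n>0$. By induction, $f_k(\la^*)=T_{\la^*}^ku^b_\be$ for all $k\leq n$, and \eqref{eqclosing} follows.
\end{proof}

\subsection{Measure estimate for long gaps}

\begin{prop}\label{proplong}
Let $c=c(d,R)$ be the constant of Proposition~\ref{propshort}. For all $N\geq1$ and $L\geq6R$,
$$
\leb\{\la\in\De(R):M_N(\la)>L/N\}\leq2cR^2/L .
$$
\end{prop}

\begin{proof}
Let $\la\in\De(R)$ have no connection, and suppose that $M_N(\la)>L/N$. Put $r:=\lfloor RN/L\rfloor\leq N/6$. We show that $r\geq1$ and $m_r(\la)<2R/N$. Proposition~\ref{propshort} then gives the result.

Let $J$ be the interior of the longest gap of order $N$, and put $J_k:=T^{k-N}J$ for $0\leq k\leq N$. By $(*)$, each $J_k$ is an open interval of length greater than $L/N$, contained in a top interval $I^t_{w_k}$. The total length of $J_0,\dots,J_r$ exceeds $R$. So $r\geq1$, and $J_i$ meets $J_j$ for some $i<j\leq r$. Applying powers of $T$, we see that $J_k$ meets $J_{k+j-i}$ whenever both are defined. Thus the word $w_0\dots w_N$ has period $j-i$. Let $q\leq r$ be its least period.

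Take $z\in J_0$ and put $z_k:=T^kz$. For $0\leq k\leq N-q$, the difference $D:=z_{k+q}-z_k$ is the sum of the translations along one period, so it does not depend on $k$. It is non-zero, because $T$ has no periodic point.

\emph{Upper bound for $|D|$.} For $0\leq i<q$, let $Z_i$ be the set of points $x$ such that $T^kx\in I^t_{w_{i+k}}$ for $0\leq k<q$. It is an interval. Since $q$ is the least period, the $q$ words $w_i\dots w_{i+q-1}$ are distinct, so the $Z_i$ are disjoint. Each $Z_i$ contains the points $z_{i+jq}=z_i+jD$ for $0\leq j\leq\lfloor N/q\rfloor-2$, so its length is at least $(N/q-3)|D|$. Summing over $i$ gives $(N-3q)|D|<R$, and therefore $|D|<2R/N$.

\emph{Lower bound for $|D|$.} The reflection $x\mapsto\|\la\|-x$ reverses both orders $\pi^t$ and $\pi^b$, preserves the lengths of the gaps, and changes the sign of $D$. So we may assume that $D>0$. Choose $i<q$ minimizing $s:=z_i-u^t_{w_i}$. By periodicity and since $D>0$, we have $z_k-s\in I^t_{w_k}$ for all $k\leq N$. Hence $T^k(z-s)=z_k-s$ for these $k$, and the point $x:=z_i-s=u^t_{w_i}$ satisfies $T^qx=x+D$. Now $Tx$ is either $0$ or a bottom singularity, and $T0$ is a bottom singularity. So $x$ and $T^qx$ are two distinct points of $P_q\cup\{0\}$, which gives $m_q(\la)\leq|D|$.

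Combining the two bounds, we obtain $m_r(\la)\leq m_q(\la)<2R/N$.
\end{proof}

\begin{thebibliography}{DGZZ}

\bibitem[AGY]{AGY} A. Avila, S. Gou\"ezel, J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006), 143--211.

\bibitem[Bos]{Bos} M. Boshernitzan, \emph{A condition for minimal interval exchange maps to be uniquely ergodic}, Duke Math. J. 52 (1985), 723--752.

\bibitem[Cha]{Cha} J. Chaika, \emph{Homogeneous approximation for flows on translation surfaces}, arXiv:1110.6167.

\bibitem[DGZZ]{DGZZ} V. Delecroix, \'E. Goujard, P. Zograf, A. Zorich, \emph{Contribution of one-cylinder square-tiled surfaces to Masur--Veech volumes}, with an appendix by P. Engel, arXiv:1903.10904.

\bibitem[Kea]{Kea} M. Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

\bibitem[Khi]{Khi} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

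\bibitem[KZ]{KZ} M. Kontsevich, A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem[Mar]{Mar} L. Marchese, \emph{Khinchin theorem for interval exchange transformations}, arXiv:1003.5883.

\bibitem[MTW]{MTW} L. Marchese, R. Trevi\~no, S. Weil, \emph{Diophantine approximations for translation surfaces and planar resonant sets}, arXiv:1502.05007.

\bibitem[Mas]{Mas} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. (2) 115 (1982), 169--200.

\bibitem[MW]{MW} Y. Minsky, B. Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, arXiv:1102.4719.

\bibitem[Via]{Via} M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. 19 (2006), 7--100.

\bibitem[Zor]{Zor} A. Zorich, \emph{Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier 46 (1996), 325--370.

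\end{thebibliography}

\end{document}
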